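\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}\newtheorem{lem}{Lemma}\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}\theoremstyle{remark}\newtheorem{rmr}{Remark}
\newcommand\K{\mathbf K}\newcommand\KM{\mathbf{KM}}\newcommand\M{\mathbf M}
\newcommand\m{\mathbf m}\newcommand\I{\mathbf I}\newcommand\J{\mathbf J}
\newcommand\LL{\mathbf L}\newcommand\ii{\mathbf i}\newcommand\dd{\mathbf d}
\newcommand\T{\mathbf T}\newcommand\HH{\mathcal H}\newcommand\W{\Omega}
\newcommand\eps{\varepsilon}\newcommand\Boost{\mathrm{Boost}}

\begin{document}
\title{Dependence, Random Preimages, Halting Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}\em Est modus in rebus, sunt certi denique fines.\\
-- Horace\footnote{There is a measure in things; there are, after all,
definite limits.}\end{flushright}

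\begin{abstract}\noindent
Levin defined the mutual information $\I$ of two infinite sequences as their
rarity under the product of two universal semimeasures. He placed it between
the simple bound $\ii(\alpha:\beta)=\sup_z(\K(z)-\K(z|\alpha)-\K(z|\beta))$
and the least value $\J(\alpha:\beta)$ of $\ii$ on random preimages of
$\alpha,\beta$. He showed that these bounds meet when each sequence is
computable or Turing equivalent to a random one.

We prove that for all sequences $\J$ exceeds $\ii$ by at most twice the
information in the pair about the halting problem, up to a logarithmic term.
The factor $2$ is optimal. If $\beta$ computes the halting problem, then $\I$
and $\J$ agree within a constant for all $\alpha$ and have a closed form.
However, $\J$ does not characterize $\I$ in general: for every 2-random $\beta$
there is an $\alpha$ with $\I(\alpha:\beta)$ finite and $\J(\alpha:\beta)$
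infinite.
\end{abstract}

\section{Introduction}

There are several natural ways to say that two infinite sequences are
independent. One may ask that no finite object be much simplified by both of
them. One may ask that the pair be typical for two independent universal
distributions. Or one may ask that the sequences be computable from two
independent runs of coin flips. Levin \cite{L21} takes the second approach to
define mutual information $\I$. The other two give a lower bound $\ii$ and an
upper bound $\J$.

He proves the bounds tight for \emph{complete} sequences, which are those
computable or Turing equivalent to a random one. His error term is the
complexity of recovering the coin flips from the sequences, and it is infinite
when they cannot be recovered. This leaves out sequences that randomized
algorithms produce with positive probability \cite{V82}.

We give an error term that covers them. It is twice the information in the
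pair about the halting problem (Theorem~\ref{main}), and the factor cannot be
lowered. Randomized algorithms produce much of this information only with
exponentially small probability, and the Independence Postulate of
\cite{L84,L13} denies it to physical processes as well. For finite objects,
errors of this kind appear in the work of Epstein and Levin; see \cite{L16}.
At the other extreme, when one sequence computes the halting problem, we find
$\I$ within a constant with no assumption on the other (Theorem~\ref{halt}).

One would like to have $\I$ equal to $\J$ with no assumptions at all. Such a
characterization is announced in the abstract of \cite{L21}, whose text proves
the inequality in one direction. We show that the other direction fails, by an
infinite amount and for almost every choice of one of the sequences
(Theorem~\ref{gap}). Thus independent sequences need not come from independent
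random sources. The example also refutes two auxiliary assertions of
\cite{L21} (Remark~\ref{corr}), neither of which is used here.

\section{Conventions and Background}

Let $\W=\{0,1\}^{\mathbb N}$, and let $\lambda$ be the uniform measure on $\W$
or $\W^2$. We write $\lambda(f)$ for the mean of $f$, and identify a string $x$
with the set $x\W$ and with its indicator. The $n$-bit prefix of $\alpha$ is
$\alpha_n$, and $\sqsubseteq$ is the prefix order. The operation $\oplus$
interleaves digits, and $+$ adds them modulo~$2$. $[A]$ is $1$ if $A$ holds
and $0$ otherwise. $\HH$ is the halting sequence.

The relations $\prec,\succ,\asymp$ are $\le,\ge,=$ up to an additive constant,
and $f\lesssim g$ means $f\le g+O(\log(2+|g|))$. Infinite values are allowed.
\emph{Elementary} functions have rational values and depend on finitely many
digits. \emph{R.e.} functions are limits of computable nondecreasing sequences
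of nonnegative elementary ones.

\subsection{Measures: Complexity and Rarity}

$\K$ is prefix complexity and $\m=2^{-\K}$. Recall that
$\K(z,\K(z))\asymp\K(z)$. The universal test $\T$ is the largest, up to a
constant factor, r.e. function with $\lambda(\T)\le1$. The \emph{rarity} is
$\dd=\log\max\{1,\T\}$. A sequence $\gamma$ is \emph{random} if
$\dd(\gamma)<\infty$, and \emph{2-random} if $\dd(\gamma|\HH)<\infty$, where the
condition denotes an oracle. We use three standard facts, all of which
relativize.

\begin{enumerate}
\item[(R1)] If $f_e$ are uniformly r.e., then
$\log f_e(\gamma)\prec\dd(\gamma)+\K(e)$ for those $e$ with $\lambda(f_e)\le1$.
(Stop enumerating $f_e$ before its mean exceeds $1$, and sum with weights
$\m(e)$.)
\item[(R2)] If $g(y,\gamma)$ is r.e. and $\sum_y\lambda(g(y,\cdot))<\infty$, then
$\K(y|\gamma)\prec-\log g(y,\gamma)$ for $\gamma$ of bounded rarity.
(Indeed, $\sum_yg(y,\gamma)=O(\T(\gamma))$.)
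\item[(R3)] $\dd(\gamma,\gamma')\asymp\dd(\gamma|\gamma')$ for $\gamma'$ of bounded
rarity. This is a form of van Lambalgen's theorem.
\end{enumerate}

\subsection{Semimeasures: Generators and Information}

We follow \cite{L21}. A partial continuous transformation (PCT) $A$ has a
compact graph and assigns a nonempty set $A(\omega)$ to each $\omega\in\W$. It
is r.e. if the complement of its graph is an r.e. open set. Its
\emph{co-images} $A^{-1}(x)=\{\omega:A(\omega)\subset x\W\}$ are then uniformly
r.e. open sets. A machine writing its output digit by digit is an example:
$A(\omega)$ consists of all extensions of the output. $U$ is the universal PCT;
it simulates any other after reading a fixed prefix.

A \emph{semimeasure} is a monotone, positively homogeneous, superadditive
functional $\mu$ on elementary functions, with $\mu(\pm1)=\pm1$. It extends to
r.e. functions by taking limits. A PCT generates the semimeasure
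$A(\lambda):f\mapsto\int\min_{A(\omega)}f\,d\lambda(\omega)$. The universal r.e.
semimeasure is $\M$, and $\KM(x)=-\log\M(x)$. An r.e. function $\rho\le1$ on
strings with $\rho(x)\ge\rho(x0)+\rho(x1)$ is also called an r.e. semimeasure;
it is $O(\M(x))$ \cite{ZL}. The semimeasure $\M\otimes\M$ on $\W^2$ has the
value $\M(f)\M(g)$ on $f(\alpha)g(\beta)$ for $f,g\ge0$.

For an r.e. PCT $A$ with $A(\lambda)\le\M\otimes\M$, consider
\[\sup_n\ \inf\{\dd(\omega):A(\omega)\subset\alpha_n\W\times\beta_n\W\}.\]
Among these functions of $(\alpha,\beta)$ one is least up to $\prec$. It is the
\emph{information} $\I(\alpha:\beta)$. This restates Definitions 4, 5 and
Proposition 6 of \cite{L21} for points of $\W^2$. The next lemma collects its
basic properties, in the forms we need; cf. \cite{L84,L21}.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $f_e$ are uniformly r.e. on $\W^2$, then
$\I(\alpha:\beta)\succ\log f_e(\alpha,\beta)-\K(e)$ for those $e$ with
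$(\M\otimes\M)(f_e)\le1$.
\item $\ii(\alpha:\beta):=\sup_z(\K(z)-\K(z|\alpha)-\K(z|\beta))
\prec\I(\alpha:\beta)$.
\item Let a machine $A$ extend its two outputs simultaneously, each by blocks
of a fixed length. If it reaches each pair $(x,y)$ with probability
$O(\M(x)\M(y))$, then $\I(\alpha:\beta)\prec\dd(\omega)$ whenever
$A(\omega)=(\alpha,\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $A$ define $\I$. Apply (R1) to $\omega\mapsto\min_{A(\omega)}f_e$ and use
the lower semicontinuity of $f_e$.

2. By superadditivity, the r.e. function $z\mapsto\M(\m(z|\cdot))$ has sum at
most $1$, so it is $O(\m(z))$. Apply part 1 with $e=(z,\K(z))$ and $f_e$ a small
constant times $4^{\K(z)}\m(z|\alpha)\m(z|\beta)$.

3. Run $A$ only after a long fixed input prefix, so that the constant factor
becomes $1$. The rectangles $x\W\times y\W$ of the allowed lengths form a tree.
An output lies in a clopen set exactly when it lies in one of the maximal
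rectangles of that set, and these are disjoint. By superadditivity,
$A(\lambda)\le\M\otimes\M$ on clopen sets. An elementary $f\ge0$ is a positive
combination of the indicators of its upper level sets. On this combination
$A(\lambda)$ is additive and $\M\otimes\M$ is superadditive. So
$A(\lambda)\le\M\otimes\M$, and the definition of $\I$ applies.
\end{proof}

\subsection{Complete Sequences}

Fix a sufficiently large constant $c$, and put
\[R_\alpha=\{\gamma:U(\gamma)=\alpha,\ \dd(\gamma)<c\},\qquad
\J(\alpha:\beta)=\min_{\gamma\in R_\alpha,\ \gamma'\in R_\beta}
\ii(\gamma:\gamma').\]
Let $f{\uparrow}$ be the largest lower semicontinuous function below $f$. The
\emph{incompleteness} $\chi(\alpha)$ is the least length of a prefix program
transforming $\alpha$ into a member of $R_\alpha$. It is finite exactly for
complete $\alpha$ \cite[Section 4]{L21}. The bound we extend is
\cite[Proposition 8(2)]{L21}:
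\begin{equation}\label{levin}
\I(\alpha:\beta)\prec\J{\uparrow}(\alpha:\beta)
\prec\ii(\alpha:\beta)+\chi(\alpha)+\chi(\beta).
\end{equation}
Its proof shows $\dd(\gamma,\gamma')\prec\ii(\gamma:\gamma')$ for
$\gamma,\gamma'$ of bounded rarity. Lemma~\ref{basic}, with the identity
machine, gives $\ii(\gamma:\gamma')\prec\dd(\gamma,\gamma')$ for all pairs. Hence
\begin{equation}\label{Jd}
\J(\alpha:\beta)\asymp\inf\{\dd(\gamma,\gamma'):
\gamma\in R_\alpha,\ \gamma'\in R_\beta\}.
\end{equation}

\section{Random Preimages, Complexity of Prefixes}

Define
\begin{align*}
\LL(\alpha:\beta)&=\sup_n\big(\KM(\alpha_n)+\KM(\beta_n)
-\KM(\alpha_n\oplus\beta_n)\big),\\
\Delta(\alpha|\beta)&=\sup_n\big(\KM(\alpha_n)-\K(\alpha_n|\beta)\big).
\end{align*}
There is a machine $G$ whose co-images $G^{-1}(x)$ are clopen and have measure
$\Theta(\M(x))$; see \cite[Propositions 1, 2]{L21} and \cite{BS}. Levin derives
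the Ku\v cera--G\'acs theorem from it by averaging and compactness. The next
lemma uses his method. Its second part is a quantitative, relativized
counterpart of the theorem of \cite{BHPS} that sequences random for a
computable semimeasure have random preimages.

\begin{lem}\label{pre}
\begin{enumerate}
\item $\J(\alpha:\beta)\prec\LL(\alpha:\beta)$.
\item Let $\beta$ compute $\HH$. Each $\alpha$ is $G(\gamma)$ for some $\gamma$
with $\T(\gamma)\le C$ and
$\dd(\gamma|\beta)\le\Delta(\alpha|\beta)+O_\beta(1)$. Here $C$ is an absolute
constant.
\end{enumerate}
\end{lem}

\begin{proof}
The function $x\mapsto\int_{G^{-1}(x)}\T\,d\lambda$ is an r.e. semimeasure. So
for some $C$ the closed set $Y=\{\T\le C\}$ contains at least $3/4$ of every
$G^{-1}(x)$, by measure.

1. Likewise, the integral of $\T$ over $G^{-1}(x)\times G^{-1}(y)$ is
$O(\M(x\oplus y))$. Its average over $G^{-1}(\alpha_n)\times G^{-1}(\beta_n)$ is
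therefore $O(2^{\LL(\alpha:\beta)})$. More than half of this set lies in $Y^2$,
so it has a point of $Y^2$ with $\T=O(2^{\LL(\alpha:\beta)})$. Such points form
nested compact sets. Take a common point, prefix its components with the
index of $G$, and apply \eqref{Jd}.

2. Let $S_j$ consist of all $x$ with $\T(\cdot|\beta)>2^j$ throughout
$Y\cap G^{-1}(x)$. The oracle $\HH$ finds the clopen set $G^{-1}(x)$, so by
compactness the $S_j$ are uniformly r.e. in $\beta$. They are closed under
extension. Hence there are prefix-free $S'_j\subset S_j$, uniformly r.e. in
$\beta$, covering the same sequences. For $x\in S_j$, the test
$\T(\cdot|\beta)$ exceeds $2^j$ on $3/4$ of $G^{-1}(x)$. Thus
\[\sum_{j\ge0}2^j\sum_{x\in S'_j}\M(x)
=O\Big(\sum_{j\ge0}2^j\lambda\{\T(\cdot|\beta)>2^j\}\Big)=O(1),\]
and $\K(x|\beta)\le\KM(x)-j+O_\beta(1)$ for $x\in S'_j$. So for
$j=\Delta(\alpha|\beta)+O_\beta(1)$ no prefix of $\alpha$ is in $S_j$. The
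compact sets $Y\cap G^{-1}(\alpha_n)\cap\{\T(\cdot|\beta)\le2^j\}$ are then
nonempty, and $\gamma$ is any common point. If $\Delta=\infty$, omit the last
condition.
\end{proof}

\begin{thm}\label{halt}
Let $\beta$ compute $\HH$. For all $\alpha$, with constants depending only on
$\beta$,
\[\I(\alpha:\beta)\asymp\J(\alpha:\beta)\asymp
\sup_n\big(\KM(\alpha_n)-\K(\alpha_n|\beta)\big).\]
\end{thm}

\begin{proof}
Given a prefix $x$ of $\alpha$, the oracle $\beta$ finds $k$ with
$\M(x)\le2^{-k}\le4\M(x)$. Let $w=(x,k)$ and $e=(w,\K(w))$. Let
$f_e(\alpha',\beta')$ be a small constant times
$2^{k+\K(w)}[x\sqsubseteq\alpha']\,\m(w|\beta')$. Its mean is at most $1$, so
Lemma~\ref{basic} gives
$\I(\alpha:\beta)\succ k-\K(w|\beta)\asymp\KM(x)-\K(x|\beta)$. Thus
$\Delta\prec\I\prec\J$.

Every sequence computing $\HH$ is Turing equivalent to a random one \cite{Ku}.
So $\chi(\beta)<\infty$, and some $\gamma'\in R_\beta$ is Turing equivalent to
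$\beta$. Take $\gamma$ from Lemma~\ref{pre}(2). By \eqref{Jd} and (R3),
$\J(\alpha:\beta)\prec\dd(\gamma,\gamma')\asymp\dd(\gamma|\beta)
\prec\Delta(\alpha|\beta)$.
\end{proof}

\section{Tightness of the Bounds}

\subsection{The General Inequality}

\begin{thm}\label{main}
For all $\alpha,\beta\in\W$,
\[\ii(\alpha:\beta)\prec\I(\alpha:\beta)\prec\J(\alpha:\beta)
\prec\LL(\alpha:\beta)\lesssim\ii(\alpha:\beta)+2\,\I(\alpha\oplus\beta:\HH).\]
\end{thm}

The error here and the one in \eqref{levin} are incomparable, and the smaller
of the two can always be used.

\begin{proof}
Only the last inequality remains. Assume that
$h=\I(\alpha\oplus\beta:\HH)$ is finite. By Theorem~\ref{halt} and
Lemma~\ref{pre}, there is $\gamma$ with
\[G(\gamma)=\alpha\oplus\beta,\qquad\dd(\gamma)=O(1),\qquad
\dd(\gamma|\HH)\prec h.\]
Below, $z$ stands for $x\oplus y$ with $|x|=|y|$. Let $O_s(z)$ be the clopen set
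of inputs on which $G$ writes an extension of $z$ within $s$ steps. Define
$O'_s(x)$ and $O''_s(y)$ in the same way for the first and second interleaved
components of the output. Let $p_s(z),p'_s(x),p''_s(y)$ be their measures.
For an integer $j\ge0$, call $z$ \emph{dependent at time} $s\le\infty$ if
\begin{equation}\label{dep}
p_s(z)>2^j\,p'_s(x)\,p''_s(y).
\end{equation}
We have $p_\infty=\Theta(\M)$ and $p'_\infty,p''_\infty=O(\M)$. So there is a
constant $c_0$ such that for $j<\LL(\alpha:\beta)-c_0$ some prefix of
$\alpha\oplus\beta$ is dependent at time $\infty$. Fix such a $j$. It suffices to
prove
\begin{equation}\label{goal}
\ii(\alpha:\beta)\ge j-2h-O(\log(j+h+2)).
\end{equation}

\emph{A short description of a time of dependence.}
Given $j,k$, run the following process, starting with $\Gamma=\emptyset$. Search
for $s$ and a finite prefix-free set $S$ of strings dependent at time $s$,
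such that $\bigcup_{z\in S}O_s(z)$ has measure over $2^{-k}$ outside $\Gamma$. Add
this union to $\Gamma$ and repeat. Fewer than $2^k$ searches succeed, and $\HH$
computes the final clopen set $\Gamma$.

Let $O$ be the union of $O_\infty(z)$ over all $z$ dependent at time $\infty$.
Each such $z$ is dependent at all large finite times. So
$\lambda(O\setminus\Gamma)\le2^{-k}$, since otherwise one more search would
succeed. The set $O\setminus\Gamma$ is open and r.e. in $\HH$, uniformly in $j,k$.
By (R1), its points have $\dd(\cdot|\HH)\succ k-\K(j,k)$. Hence it misses $\gamma$
for some $k=h+O(\log(j+h+2))$.

Since $\gamma\in O$, it enters $\Gamma$ at some search $t\le2^k$. The triple
$e=(j,k,t)$ determines the corresponding $s$ and $S$, and
\[\K(e)\le h+O(\log(j+h+2)).\]
From now on we omit the index $s$. Let $\bar z=\bar x\oplus\bar y$ be the member
of $S$ with $\gamma\in O(\bar z)$. It is a prefix of $\alpha\oplus\beta$. Applying
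(R1) to the normalized indicator of $O(\bar z)$ gives
\begin{equation}\label{low}
\K(\bar z,e)\succ-\log p(\bar z).
\end{equation}

\emph{Describing $\bar z$ from one sequence.}
Given $\alpha$, we wish to assign the probability $p(z)/p'(x)$ to each $z\in S$
with $x\sqsubseteq\alpha$. The lengths of these $x$ vary, so the sum may exceed
$1$. We bound it by a moment argument of John--Nirenberg type \cite{JN}. Put
\[\varphi(\eta)=\sum_{z\in S}[\eta\in O'(x)]\,\frac{p(z)}{p'(x)}.\]
The sets $O(z)$, $z\in S$, are disjoint, so for every string $v$
\begin{equation}\label{carl}
\sum_{z\in S:\ v\sqsubseteq x}p(z)\le p'(v).
\end{equation}
In the expansion of $\lambda(\varphi^r)$ only tuples with pairwise comparable
first components contribute. Ordering them gives
\[\lambda(\varphi^r)\le r!\sum_{\substack{z^1,\dots,z^r\in S\\
x^1\sqsubseteq\dots\sqsubseteq x^r}}p'(x^r)\prod_{i=1}^r\frac{p(z^i)}{p'(x^i)}
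\le r!.\]
For the last step, sum over $z^r,z^{r-1},\dots,z^1$ in turn, using \eqref{carl}.
Thus $\lambda(2^\varphi)\le\sum_r(\ln2)^r<4$. By (R1), $\varphi(\gamma)\le u$ for
a positive integer $u\prec\K(e)$.

Let $\Phi(v)=\sum_{z\in S:\,x\sqsubseteq v}p(z)/p'(x)$. Given $e,u,\alpha$, assign
the weight $p(z)/(u\,p'(x))$ to each $z\in S$ with $x\sqsubseteq\alpha$ and
$\Phi(x)\le u$. These weights sum to at most $1$. The string $\bar z$ receives
one, since $\Phi(\bar x)\le\varphi(\gamma)\le u$. Therefore
\[\K(\bar z,e|\alpha)\le\log\frac{p'(\bar x)}{p(\bar z)}+h+O(\log(j+h+2)).\]
The same holds for $\beta$ with $p''(\bar y)$. Subtracting both bounds from
\eqref{low}, we get
\[\ii(\alpha:\beta)\ge\log\frac{p(\bar z)}{p'(\bar x)p''(\bar y)}
-2h-O(\log(j+h+2)).\]
Together with \eqref{dep}, this is \eqref{goal}.
\end{proof}

\begin{cor}
For any randomized algorithm, the probability that it outputs an infinite pair
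violating $\LL(\alpha:\beta)\lesssim\ii(\alpha:\beta)+2t$ is $O(2^{-t})$. In
particular, on almost all of its infinite outputs, $\ii,\I,\J,\LL$ are finite or
infinite together.
\end{cor}

\begin{proof}
The values $\M(z)$ over all $z$ with $\KM(z)-\K(z|\HH)>t$ sum to at most
$2^{-t}$. Apply Theorems~\ref{halt} and~\ref{main}.
\end{proof}

The earlier notion of information from \cite{L74}, studied in \cite{Ver}, lies
between $\ii$ and $\I$ \cite[Section 6]{L21}. So these conclusions cover it too.

\subsection{Optimality of the Factor 2}

\begin{prp}
For each $k\ge2$ there are $\alpha,\beta$ with
\[\ii(\alpha:\beta)=O(\log k),\qquad
\I(\alpha\oplus\beta:\HH)\le k+O(\log k),\qquad
\I(\alpha:\beta)\ge2k-O(\log k).\]
\end{prp}

\begin{proof}
We may assume that $k$ is large. First we build a sequence $\tau$ with finitely
many ones, by a finite form of the usual construction of a set low for $\K$
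\cite{DH}. Start with all zeros, and run the universal prefix machine on all
programs with the current $\tau$ as its oracle. A halting computation on a
program $p$ has weight $2^{-|p|}$.

Each round chooses a position $n$ beyond all positions chosen or queried so
far, counting from $1$. It waits until $\M(\tau_n)>2^{-k}$ is seen. If the
currently valid computations that query a position $\ge n$ weigh at most
$2^{-k}$ in total, it changes the $n$-th digit to $1$. In either case the next
round begins.

Fewer than $2^k$ rounds change a digit, as they abandon incomparable strings
with $\M>2^{-k}$. Fewer than $2^k$ other rounds end, as they preserve disjoint
sets of computations of weight over $2^{-k}$. So the last round waits forever;
let $n$ be its position. Then $\M(\tau_n)\le2^{-k}$, the pair $(n,k)$ determines
$\tau$, and $\K(n,k)\le k+O(\log k)$. The first two facts give
$\K(n,k)\succ k$. The destroyed computations weigh at most $1$, so all
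computations ever seen weigh at most $2$. Consequently
\begin{equation}\label{lowK}
\K(z)\le\K(z|\tau)+O(\log k)\ \text{ for all }z,\qquad
\K(n|\tau)\ge k-O(\log k).
\end{equation}

Let $l=k-\lceil c_1\log k\rceil$ for a large constant $c_1$. Let $E_m$ be the
event that $\nu,\nu'\in\W$ agree on their $m$-th blocks of $l$ digits. Draw
$(\nu,\nu')$ uniformly from $E_n$, and put $\alpha=\tau\oplus\nu$,
$\beta=\tau\oplus\nu'$. We show that the three claims hold with probabilities at
least $0.5$, $0.9$, $0.9$. So they hold together for some pair.

The set $V=\{\T(\nu,\nu'|\tau)>4\}$ has measure at most $1/4$. The functions
$[E_m]-2^{-l}$ are orthogonal and have squared norms below $2^{-l}$. By Bessel's
inequality, only $O(2^l)$ indices $m$ have $\lambda(V|E_m)>1/2$. They are
enumerable from $\tau,l$, so they satisfy $\K(m|\tau)\le l+O(\log k)$. For large
$c_1$, \eqref{lowK} excludes $n$. Thus $\dd(\nu,\nu'|\tau)\le2$ with probability
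at least $0.5$. In that case \eqref{lowK} and the inequality
$\ii(\nu:\nu')\prec\dd(\nu,\nu')$, relativized to $\tau$, give
$\ii(\alpha:\beta)=O(\log k)$.

The distribution $P$ of $\alpha\oplus\beta$ is computable from $(n,k)$, so
$\KM(z)\le-\log P(z)+k+O(\log k)$. With probability at least $0.9$, all prefixes
$z$ have $\m(z|\HH)\le10P(z)$. Theorem~\ref{halt} then gives the second claim.

For $r\in\{0,1\}^l$, let $C_r$ consist of the sequences whose first component
extends $\tau_n$ and whose second has $r$ as its $n$-th block. By
superadditivity, $\sum_r\M(C_r)=O(\M(\tau_n))=O(2^{-k})$. So with probability at
least $0.9$ the common block $r$ has $\M(C_r)=O(2^{-k-l})$. Lemma~\ref{basic}(1),
applied to a multiple of the indicator of $C_r\times C_r$, gives
\[\I(\alpha:\beta)\succ2(k+l)-\K(n,k,r)\ge k+l-O(\log k).\qedhere\]
\end{proof}

\section{Independence without Independent Preimages}

The definition of $\I$ admits any generator whose distribution lies below
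$\M\otimes\M$. The bound $\J$ admits only generators that use separate coin
flips for the two outputs. We now show that the difference is essential.

\subsection{A Joint Generator}

\begin{lem}\label{gen}
Let $X(x)$ be the co-images of an r.e. PCT. There are a machine $A$ with two
outputs, an r.e. semimeasure $\rho$, an r.e. function $g$ with
$\sum_y\lambda(g(y,\cdot))\le1$, and a random $\omega$ computable from $\HH$,
such that:
\begin{enumerate}
\item For all strings $x,y$, the outputs of $A$ extend $x$ and $y$ with
probability at most $\rho(x)\lambda(y)$.
\item $A(\omega)$ is a pair $(\alpha^0,\beta^0)$ of infinite sequences. For each
$r$ there are $x\sqsubseteq\alpha^0$ and $y\sqsubseteq\beta^0$ with
$g(y,\gamma)\ge2^r\lambda(y)$ for all $\gamma\in X(x)$.
\end{enumerate}
\end{lem}

Here is the idea. Over many rounds, $A$ sends new inputs to a moving group of
first outputs, the \emph{scout}, while the second output stays in a small set.
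A much heavier \emph{pool} follows one round behind and accounts for these
inputs in $\rho$. If $X$ sends mostly the same inputs to the scout in all
rounds, then $g$ can cover them cheaply. If it sends new ones, it has spent
extra measure on this branch, and we move to another. Recursion compounds the
extra spending until it would exceed $1$. This way of forcing waste is in the
spirit of the separation of monotone and a priori complexities in \cite{G83}.

\begin{proof}
We describe the construction and then check four claims.

\paragraph{Piles.}
\emph{Nodes} are concatenations of blocks $0^n1$. A \emph{fresh child} of a node
$x$ is $x0^n1$ with $n$ not used before. A \emph{token} has a positive dyadic
weight and sits at a node. A \emph{pile} $\sigma$ is a finite collection of
tokens, and $\sigma(x)$ is its weight on extensions of the string $x$. Piles are
added and compared as such functions. To \emph{advance} a pile is to split its
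tokens and move pieces to extensions of their nodes. This keeps the total
weight and decreases no $\sigma(x)$.

\paragraph{Tasks.}
The construction is a sequential recursive program. A \emph{task} $P$ is given
by a node $x_P$, a weight $a_P$, a string $y_P$, and a clopen lexicographic
interval $Z_P\subset\W$ of measure $a_P\lambda(y_P)$. When $P$ starts, $A$
extends its outputs to $(x_P,y_P)$ on all inputs in $Z_P$. A task may start
subtasks, and it waits for each to end before going on. The first task has
empty strings, weight $1$, and interval $\W$.

The \emph{time} $s$ is the number of tasks started so far. Let $W=\{\T>2\}$, so
$\lambda(W)\le1/2$. Let $W_s$ and $X_s(x)$ be computable increasing clopen
approximations to $W$ and $X(x)$, with $X_s(x')\subset X_s(x)$ for
$x\sqsubseteq x'$. For a set $F$ of nodes put $X_s(F)=\bigcup_{x\in F}X_s(x)$.

The $s$-th task $P$ sets $a=a_P$ and $\eps=\eps_s=4^{-s-1}$. It chooses an
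integer $N>1/(\eps^2a)$ and a power of two $\kappa\ge N(N+1)$. It keeps
\emph{active} tokens of total weight $\eps a$, \emph{retired} tokens, and a
\emph{stock} of weight at $x_P$. Initially there is one active token at $x_P$,
none is retired, and the stock is $(1-2\eps)a$. The pile of the task is
\[\sigma_P=\text{stock}+\text{retired}+2\cdot\text{active}.\]
It has weight $a$ and will change only by advancing. Each active or retired
token carries a clopen \emph{used set} $D\subset y_P\W$. This set is initially
empty, and pieces of a token inherit it.

If $Z_P\subset W_s$, the task ends at once. Otherwise it calls the procedure
$\Boost_N$ on its active token.

\paragraph{The procedure $\Boost_j$.}
It receives an active token of weight $w$ and moves it to a fresh child $v$. If
$j=0$, it returns $v$. Otherwise it splits the token into $\kappa$ identical
\emph{units} of weight $q=w/\kappa$. It sets
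$\theta=2^{-i}\eps\lambda(y_P)/\kappa$, where this is the $i$-th call of $\Boost$
in $P$, $i\ge1$.

For $k=\kappa-1,\dots,N$ it does the following. Of the $k+1$ remaining units,
one becomes the scout and the other $k$ form the pool. It makes \emph{runs}
until one fails, and then sets the scout aside. After the failure with $k=N$ it
returns $v$. All its active tokens, including the old scouts, then go back to
the caller.

The units of the pool are always identical piles, all their tokens have the
same used set $D$, and the scout is obtained by advancing such a unit. A run
has four steps.

\begin{enumerate}
\item Choose a clopen $B\subset y_P\W$ of measure $\theta$, disjoint from $D$ and
from all sets now \emph{reserved} in $P$, and reserve it. If there is no room
for $B$, first \emph{renew} the pool: retire its tokens and replace them by an
identical pile taken from the stock, with $D=\emptyset$. If renewal is needed
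and the stock is below $\eps a$, the whole task $P$ ends instead. Partition $B$
into cylinders $y\W$ with $|y|>|y_P|$.

\item Call $\Boost_{j-1}$ on each token of the scout. Let $F_0$ be the set of
returned nodes.

\item Perform \emph{rounds} $t=1,\dots,k$, as follows.
\begin{enumerate}
\item Take each cylinder $y$ of $B$ in turn. For each token of the scout at the
start of that turn, execute a subtask $Q$. It has that token's node and weight,
the string $y$, and the next unused subinterval of $Z_P$ of the required
measure. While $Q$ runs, advance the token so that it coincides with
$\sigma_Q$. Let $\pi_t$ be the scout's pile after all turns.
\item Call $\Boost_{j-1}$ on each token of the scout. Let $F_t$ be the set of
returned nodes.
\item If $\lambda(X_s(F_{t-1}))\ge(j+1)\eps q$ at the current time $s$, the run
\emph{fails} with \emph{witness} $F_{t-1}$. Otherwise advance each unit of the
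pool to $\pi_t$.
\end{enumerate}

\item The run \emph{succeeds}. Add $B$ to the pool's used set and cancel its
reservation.
\end{enumerate}

Call a run \emph{unsuccessful} if it has failed or is unfinished. Its set $B$
stays reserved. So the sets of unsuccessful runs of $P$ are disjoint. Each call
has at most $\kappa$ such runs, so
\begin{equation}\label{res}
\sum_{\text{unsuccessful runs of }P}\lambda(B)\le\eps\lambda(y_P).
\end{equation}
In particular, there is always room for $B$ after a renewal. Claim 2 will show
that there is room in $Z_P$ for the subtasks.

\paragraph{Claim 1.}
\emph{When $\Boost_j$ returns $v$ at time $s$, we have
$\lambda(X_s(v))\ge j\eps w$.}

Let $j>0$. When a run fails, the pool sits at nodes that existed before those
of the witness were created. So none of them extends a witness node. Every node
created later in this call descends from one of these pool nodes through a new
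fresh child. It is therefore incomparable with all nodes of that witness. Thus
the $\kappa-N$ witnesses have disjoint co-images, all inside $X_s(v)$. Since
$j\le N$,
\[\lambda(X_s(v))\ge(1-N/\kappa)(j+1)\eps w\ge j\eps w.\]

Two consequences will be used. First, $\Boost_N$ never returns, since
$N\eps^2a>1$. Second, the nodes of each $F_t$ are incomparable, being distinct
fresh children of nodes that predate them all. So once $F_t$ is formed,
\begin{equation}\label{mass}
\lambda(X_s(F_t))\ge(j-1)\eps q.
\end{equation}

\paragraph{Claim 2.}
\emph{At all times, for every task $P$ and every $\eta\in y_P\W$,}
\begin{equation}\label{dom}
\sum_{Q:\ y_Q\sqsubseteq\eta}\sigma_Q\le\sigma_P.
\end{equation}
The sum is over the direct subtasks of $P$. An ended task keeps its last pile.

Consider a run with $\eta\in B$. In round $t$ only one turn contributes to the
sum. Its contribution is at most $\pi_t$, or at most the scout's current pile if
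the round is unfinished. Also $\pi_1\le\pi_2\le\cdots$.

A successful run thus contributes at most $k\pi_k$, which is the pool at the
moment of success. At that moment the pool's tokens acquire $\eta$ in their used
sets, and they did not have it before. Afterwards they only advance or retire.
So all successful runs together contribute at most the pile of active and
retired tokens.

At most one unsuccessful run has $\eta\in B$. If its latest round is $t$, the
earlier rounds contribute at most $(t-1)\pi_{t-1}$, which is at most the pool.
Round $t$ contributes at most the scout. The active pile never decreases, so
this run contributes at most the second copy of the active pile in $\sigma_P$.
This proves \eqref{dom}.

Evaluate \eqref{dom} at the empty string and integrate over $\eta$. This gives
$\sum_Qa_Q\lambda(y_Q)\le\lambda(Z_P)$. The argument also applies with a subtask
that is about to start included, so its interval can be allocated.

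We can now prove part 1 of the lemma. At any time, the inputs in $Z_P$ whose
outputs extend $x$ and $y$ have measure at most
\[\sigma_P(x)\,\lambda(y\W\cap y_P\W).\]
Use induction on the finite tree of tasks, starting from the leaves. If
$x\sqsubseteq x_P$ and $y\sqsubseteq y_P$, the bound equals $\lambda(Z_P)$.
Otherwise only inputs of subtasks count, and the bound follows by integrating
\eqref{dom} over $y\W\cap y_P\W$. Take $\rho$ to be the limit of the pile of the
first task.

\paragraph{Claim 3.}
\emph{There is an infinite chain of tasks that never end, each a subtask of the
previous one.}

Suppose $P$ ends for lack of stock. Its retired tokens then weigh more than
$(1-3\eps)a$. By \eqref{res} and the renewal rule, each has
$\lambda(D)\ge(1-2\eps)\lambda(y_P)$. A successful run adds $kq\theta$ to the sum
of $\text{weight}\cdot\lambda(D)$ over all tokens, and its subtasks take exactly
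this measure from $Z_P$. So the subtasks of $P$, which have all ended, cover all
but a fraction $5\eps$ of $Z_P$. A task that ends at once has $Z_P\subset W$. If
the first task ended, we would therefore have
\[1/2\le\lambda(\W\setminus W)\le\sum_{s\ge1}5\eps_s=5/12.\]
So the first task never ends.

Suppose a task $P$ never ends, but all its subtasks do. By induction on $j$,
each of its calls of $\Boost_j$ returns. Indeed, each run of the call is finite,
at most $\kappa$ runs fail, and each successful run takes measure at least
$q\theta$ from $Z_P$. But $\Boost_N$ cannot return. This proves the claim.

Along the chain the strings $x_P,y_P$ grow to infinite sequences
$\alpha^0,\beta^0$. If $P$ is in the chain and starts at time $s$, then
$Z_P\setminus W_s\ne\emptyset$. These compact sets are nested. Their common point
$\omega$ lies outside $W$, so it is random, and $A(\omega)=(\alpha^0,\beta^0)$.
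The oracle $\HH$ decides which tasks end. The intervals $Z_P$ shrink to
$\omega$, so $\HH$ computes it.

\paragraph{Claim 4.}
For each run, let $V$ be the union of $X_s(x_Q)$ over its subtasks $Q$ and over
the times $s$ at which $Q$ is in progress. These are uniformly r.e. open sets.
\emph{The sum of $\lambda(B)\lambda(V)$ over the runs of one task is at most
$4\eps$.}

By \eqref{res}, the runs that never succeed contribute at most $\eps$. Consider
a successful run. Let $V_t$ be the set $X_s(F_{t-1})$ examined in step (c) of
round $t$. The subtasks of that round have nodes extending those of $F_{t-1}$,
and they end before this step. So $V\subset\bigcup_tV_t$. Also
$\lambda(V_t)<(j+1)\eps q$.

For $t\ge2$, take $X_s(F_{t-1})$ at the time of step (c) of round $t-1$. It lies
in $V_t$. It also lies in $V_{t-1}$, since the nodes of $F_{t-1}$ extend those of
$F_{t-2}$. By \eqref{mass}, $\lambda(V_t\setminus V_{t-1})\le2\eps q$. As
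$j\le N\le k$,
\[\lambda(V)\le(j+1)\eps q+2(k-1)\eps q\le3\eps kq.\]
The run contributes at most $3\eps\cdot kq\theta$, and the numbers $kq\theta$ sum
to at most $\lambda(Z_P)\le1$. This proves the claim.

Finally, define $g$. Each run of the $s$-th task adds $2^s\lambda(y)[\gamma\in V]$
to $g(y,\gamma)$ for every cylinder $y$ in its partition of $B$. Then
$\sum_y\lambda(g(y,\cdot))\le\sum_{s\ge1}2^s\cdot4\eps_s=1$. Let the $s$-th task
belong to the chain, and let $Q$ be its successor there. Since $Q$ never ends,
the set $V$ of the run that started $Q$ contains all of $X(x_Q)$. So
$g(y_Q,\cdot)\ge2^s\lambda(y_Q)$ on $X(x_Q)$. As $s$ is unbounded along the chain,
part 2 follows.
\end{proof}

\subsection{The Gap}

\begin{thm}\label{gap}
For every 2-random $\beta$ there is $\alpha$ with
\[\I(\alpha:\beta)<\infty,\qquad
\J(\alpha:\beta)=\J{\uparrow}(\alpha:\beta)=\infty.\]
Moreover, no sequence random relative to $\beta$ computes $\alpha$.
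\end{thm}

\begin{proof}
Apply Lemma~\ref{gen} to $U$ followed by the projection to the first
interleaved component. Use $\beta$ as a one-time pad for $\beta^0$:
\[\alpha=\alpha^0\oplus(\beta^0+\beta).\]
Consider the machine that computes $(\alpha,\beta)$ from $(\omega,\beta)$ by this
formula, writing two digits of $\alpha$ with each digit of $\beta$. For $n$-bit
strings $x,u,v$, it reaches $(x\oplus u,v)$ only if its second input extends $v$
and the outputs of $A$ extend $x$ and $u+v$. On uniform inputs this has
probability at most
\[\rho(x)2^{-n}\cdot2^{-n}=O(\M(x\oplus u)\,\M(v)).\]
Since $\HH$ computes $\omega$, the pair $(\omega,\beta)$ is random by (R3).
Lemma~\ref{basic}(3) gives $\I(\alpha:\beta)<\infty$.

Given $r$, take $x,y$ from Lemma~\ref{gen}(2), and put $n=|y|$, $z=\beta_n$. Let
$\gamma,\gamma'$ have rarity below $c$. Suppose that $U(\gamma)$ agrees with
$\alpha$ on $2\max\{|x|,n\}$ digits and that $U(\gamma')$ extends $z$. The
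constants below do not depend on $r,\gamma,\gamma'$.

We have $\gamma\in X(x)$, so (R2) gives $\K(y|\gamma)\prec n-r$. The string $z$ is
computable from $y$ and the second component of $U(\gamma)$. Thus
\begin{equation}\label{one}
\K(z|\gamma)\prec n-r.
\end{equation}
Since $\beta$ is random, $\M(\beta_m)=O(2^{-m})$. So there is an integer $b$ with
$\lambda(U^{-1}(\beta_m))\le b2^{-m}$ for all $m$. Let $Y(v)$ be $U^{-1}(v)$,
enumerated only as long as its measure stays at most $b2^{-|v|}$. Then
$\gamma'\in Y(z)$. Applying (R2) to $\m(v)2^{|v|}[\gamma'\in Y(v)]$ gives
\begin{equation}\label{two}
\K(z|\gamma')\prec\K(z)-n.
\end{equation}
By \eqref{one} and \eqref{two}, $\ii(\gamma:\gamma')\succ r$. Hence $\J\succ r$ on
a neighborhood of $(\alpha,\beta)$, and $\J{\uparrow}(\alpha:\beta)=\infty$.

The argument works with any bound in place of $c$. So
$\dd(\gamma,\gamma')\succ\ii(\gamma:\gamma')=\infty$ for all random $U$-preimages
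$\gamma,\gamma'$ of $\alpha,\beta$. A sequence random relative to $\beta$ and
computing $\alpha$ would, together with $\beta$, give a random pair of such
preimages.
\end{proof}

\begin{rmr}\label{corr}
In \cite{L21} the tight complexity $\widehat\K(z|\alpha)$ is the negative
logarithm of $(\min_{\gamma\in R_\alpha}\m(z|\gamma)){\uparrow}$. Section 6 there
asserts that $\I(\alpha:\beta)$ is bounded below by
\[\widehat\ii(\alpha:\beta)=\log\sum_z
2^{\K(z)-\widehat\K(z|\alpha)-\widehat\K(z|\beta)}.\]
Inequalities \eqref{one} and \eqref{two} hold on neighborhoods of $\alpha$ and
$\beta$. So $\widehat\ii$ is infinite on our pair, while $\I$ is finite.

Proposition 8(1) there asserts
$\I(\alpha:z)\asymp\K(z)-\widehat\K(z|\alpha)$ for finite $z$. For our $z$, (R2)
gives $\K(z|\beta)\prec\K(z)-n$. The conservation theorem
\cite[Theorem 1]{L21}, applied to $\beta\mapsto\m(\cdot|\beta)$, then gives
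$\I(\alpha:z)\prec\I(\alpha:\beta)+\K(z|\beta)\prec\K(z)-n$. But \eqref{one} gives
$\K(z)-\widehat\K(z|\alpha)\succ\K(z)-n+r$. So this equality fails too.
\end{rmr}

Theorems~\ref{halt} and~\ref{gap} decide whether $\I(\cdot:\beta)\asymp
\J(\cdot:\beta)$ when $\beta$ computes $\HH$ and when it is 2-random. We do not
know the exact class of $\beta$ for which it holds.

\begin{thebibliography}{99}\itemsep0pt
\bibitem[Barmpalias, Shen 21]{BS} George Barmpalias, Alexander Shen. 2021.
G\'acs--Ku\v cera's Theorem Revisited by Levin. arXiv:2111.00516.
\bibitem[Bienvenu et al. 17]{BHPS} Laurent Bienvenu, Rupert H\"olzl,
Christopher P. Porter, Paul Shafer. 2017. Randomness and Semimeasures.
{\em Notre Dame J. Formal Logic}, {\bf 58}/3. arXiv:1310.5133.
\bibitem[Downey, Hirschfeldt 10]{DH} Rodney G. Downey, Denis R. Hirschfeldt.
2010. {\em Algorithmic Randomness and Complexity.} Springer.
\bibitem[G\'acs 83]{G83} Peter G\'acs. 1983. On the Relation between
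Descriptional Complexity and Algorithmic Probability.
{\em Theor. Comput. Sci.}, {\bf 22}:71--93.
\bibitem[John, Nirenberg 61]{JN} Fritz John, Louis Nirenberg. 1961. On Functions
of Bounded Mean Oscillation. {\em Comm. Pure Appl. Math.}, {\bf 14}:415--426.
\bibitem[Ku\v cera 85]{Ku} Anton\'\i n Ku\v cera. 1985. Measure,
$\Pi^0_1$-classes and Complete Extensions of PA.
{\em Lecture Notes in Math.}, {\bf 1141}:245--259.
\bibitem[Levin 74]{L74} Leonid A. Levin. 1974. Laws of Information Conservation
(Non-growth) and Aspects of the Foundations of Probability Theory.
{\em Probl. Inf. Transm.}, {\bf 10}/3:206--210.
\bibitem[Levin 84]{L84} Leonid A. Levin. 1984. Randomness Conservation
Inequalities. {\em Information and Control}, {\bf 61}/1:15--37.
\bibitem[Levin 12]{L21} Leonid A. Levin. 2012. Enumerable Distributions,
Randomness, Dependence. arXiv:1208.2955. Numbering follows version 19 (2021).
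\bibitem[Levin 13]{L13} Leonid A. Levin. 2013. Forbidden Information.
{\em JACM}, {\bf 60}/2.
\bibitem[Levin 16]{L16} Leonid A. Levin. 2016. Occam Bound on Lowest Complexity
of Elements. {\em Ann. Pure Appl. Logic}, {\bf 167}/10:897--900.
\bibitem[Vereshchagin 19]{Ver} Nikolay Vereshchagin. 2019. Proofs of
Conservation Inequalities for Levin's Notion of Mutual Information of 1974.
arXiv:1911.05447.
\bibitem[V'yugin 82]{V82} Vladimir V. V'yugin. 1982. The Algebra of Invariant
Properties of Binary Sequences. {\em Probl. Inf. Transm.}, {\bf 18}/2:147--161.
\bibitem[Zvonkin, Levin 70]{ZL} Alexander Zvonkin, Leonid A. Levin. 1970. The
Complexity of Finite Objects and the Development of the Concepts of Information
and Randomness by Means of the Theory of Algorithms.
{\em Russian Math. Surveys}, {\bf 25}/6:83--124.
\end{thebibliography}
\end{document}
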